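\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp global well-posedness for the Schr\"odinger-Korteweg-de Vries system}
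\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger-KdV system, global well-posedness, Miura transform, norm inflation.}

\begin{document}

\begin{abstract}
We prove that the Schr\"odinger-Korteweg-de Vries system is globally well-posed in $H^k(\R)\times H^s(\R)$ for $k\ge0$ and $\max\{-3/4,k-3\}\le s\le\min\{4k,k+2\}$, for data of any size and coupling constants of any sign. Previous global results required $k,s>1/2$. The proof rests on an a priori bound for the KdV equation with a force $\partial_xf$, where $f$ is only assumed to be bounded in $L^1(\R)$. We also prove norm inflation at all the remaining regularities with $k\ge0$ and $s\ge-3/4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}
We study the Cauchy problem for
\begin{equation}\tag{NLS-KdV}\label{sys}
\begin{cases}
iu_t+u_{xx}=\alpha uv+\beta|u|^2u\\
v_t+v_{xxx}+\frac12(v^2)_x=\gamma(|u|^2)_x
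\end{cases},\qquad (t,x)\in\R\times\R,\quad \alpha,\beta,\gamma\in\R,
\end{equation}
with data $(u_0,v_0)\in H^k(\R)\times H^s(\R)$. The complex-valued function $u$ describes a short wave and the real-valued function $v$ a long wave. We refer to \cite{CL} for the physical background. In contrast with the two uncoupled equations, the system is not completely integrable (see \cite{BOP}).

\medskip
The low regularity local theory was developed by Bekiranov, Ogawa and Ponce \cite{BOP}, Corcho and Linares \cite{CL}, Wu \cite{Wu}, and Guo and Wang \cite{GW}. Correia, Linares and Silva \cite{CLS} then obtained local well-posedness in
$$
\cA=\left\{(k,s)\in\R^2: k\ge0,\quad s>-\tfrac34,\quad s<4k,\quad -2<k-s<3\right\},
$$
and Ban, Chen and Zhang \cite{BCZ} reached the closure
$$
\overline{\cA}=\left\{(k,s)\in\R^2: k\ge0,\quad \max\{-\tfrac34,k-3\}\le s\le\min\{4k,k+2\}\right\}.
$$
For $\alpha\beta\gamma\neq0$, the flow is not of class $C^3$ outside $\overline{\cA}$ \cite[Theorem 1.1]{BCZ}.

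Much less is known about large times. When $\alpha\gamma>0$, the conservation of mass, momentum and energy yields global solutions in $H^1\times H^1$ \cite{CL}. The $I$-method was applied by Pecher \cite{Pecher} and by Wu \cite{Wu}, who arrived at $k=s>1/2$. In \cite{CLS}, this was extended to all $(k,s)\in\cA$ with $k,s>1/2$. To our knowledge this is the best global result so far. In particular, global existence in $L^2\times L^2$ has remained open.

Our main result closes the gap between the local and the global theories.

\begin{thm}\label{thm:main}
For all $\alpha,\beta,\gamma\in\R$ and all $(k,s)\in\overline{\cA}$, system \eqref{sys} is globally well-posed in $H^k(\R)\times H^s(\R)$.
\end{thm}

The precise statement is Theorem \ref{thm:main2}. Its proof does not rely on the local results of \cite{CLS,BCZ}.

The argument has two parts. We first view the second equation as a forced KdV equation, and retain only the information that $|u|^2$ is bounded in $L^1(\R)$. This is exactly enough to compare $v$ with a free KdV solution in $H^{-3/4}$ over a short time. Since KdV has a conserved quantity equivalent to the $H^{-3/4}$ norm, the comparison can be iterated, and $\|v(t)\|_{H^{-3/4}}$ grows at most exponentially. Neither the energy nor the momentum is used, which is why the signs are irrelevant. In the second part we raise the regularities of $u$ and $v$ alternately, by estimates that are linear in the highest norm.

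\begin{nb}
The idea of controlling the long wave through the mass of the short wave is due to Colliander, Holmer and Tzirakis \cite{CHT}. Shin \cite{Shin} obtained global solutions in $L^2\times L^2$ for a Schr\"odinger-Kawahara system. The use of a generalized Miura transform in $H^{-3/4}$ goes back to Christ, Colliander and Tao \cite{CCT}, and our conserved quantity is a variant of those in \cite{BK,KVZ,KT}. KdV with a rough time-independent force was studied by Tsugawa \cite{Tsugawa}. From \cite{CLS} we borrow the plan of constructing the solution at a lower regularity first, and the observation that the high-low KdV interaction tolerates a modulation exponent close to $1/6$. Where \cite{CLS,BCZ} use normal forms, we use a modulation cutoff.
\end{nb}

The restrictions $s\le4k$, $s\le k+2$ and $s\ge k-3$ are known to be necessary for the flow to be $C^2$ \cite{Wu,CLS,BCZ}. We show that they are necessary for continuity.

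\begin{thm}\label{thm:ill}
Let $\alpha\gamma\ne0$, $k\ge0$, $s\ge-3/4$ and $(k,s)\notin\overline{\cA}$. For every $\varepsilon>0$ there exist Schwartz data and a time $t\in(0,\varepsilon)$ such that
$$
\|(u_0,v_0)\|_{H^k\times H^s}<\varepsilon,\qquad \|(u(t),v(t))\|_{H^k\times H^s}>1/\varepsilon.
$$
\end{thm}

\begin{cor}
Let $\alpha\gamma\neq0$, $k\ge0$ and $s\ge-3/4$. If $(k,s)\in\overline\cA$, then \eqref{sys} has a global flow on $H^k\times H^s$ which is Lipschitz on bounded sets. Otherwise, it does not even have a local flow which is continuous at the origin.
\end{cor}

\begin{nb}
We do not treat $k<0$ or $s<-3/4$. For $\beta=0$, local solutions are known down to $k=-3/16$ \cite{Wu,BCZ2}, but their mass may be infinite. Taking $u_0=0$ shows that the flow is not locally uniformly continuous for $-1\le s<-3/4$ \cite{CCT}, and not continuous for $s<-1$ \cite{Molinet}. KdV itself is well-posed in $H^{-1}$ \cite{KV}. Whether the system has a continuous flow for $-1\le s<-3/4$ remains open.
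\end{nb}

In Section \ref{sec:method} we introduce the Miura variables and state the main result precisely. Section \ref{sec:linear} collects the linear tools, and Section \ref{sec:multi} the multilinear estimates. Theorems \ref{thm:main} and \ref{thm:ill} are proved in Sections \ref{sec:gwp} and \ref{sec:ill}.

\bigskip
\noindent\textit{Notation.} We write $L^pL^q$ for $L^p_tL^q_x$, and $\|\cdot\|_2$ for the $L^2$ norm in all the variables present. A function is \emph{smooth} on a time interval $J$ if it belongs to $C^\infty(J;H^\infty(\R))$. The letters $N,K$ denote dyadic numbers $\ge1$. Fix an even $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Set $P_{\le N}=\psi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge 2$. The symbol of $\tP_N$ is a bump supported in $N/4\le|\xi|\le4N$ and equal to $1$ for $N/3\le|\xi|\le3N$. We fix
$$
a=\tfrac27,\qquad b=\tfrac7{10},\qquad \zeta=2^{-12},
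$$
so that $1/4<a<1-b$, and a dyadic number $N_0\gg1/\zeta$. We put $z_{\ll N}=P_{\le N/32}z$ if $N\ge N_0$, $z_{\ll N}=0$ if $N<N_0$, and $z_{\gtrsim N}=z-z_{\ll N}$.

\section{Description of the method}\label{sec:method}

The letter $Z$ stands for $X$, with phase $\phi(\xi)=-\xi^2$, or for $Y$, with phase $\phi(\xi)=\xi^3$. In both cases, $S(t)=e^{it\phi(D)}$, $\cL=\partial_t-i\phi(D)$ and
$$
\|z\|_{Z^{r,c}}=\left\|\jap{\xi}^r\jap{\tau-\phi(\xi)}^c\hat z(\tau,\xi)\right\|_2.
$$
We call $|\tau-\phi(\xi)|$ the modulation. Given a space $\mathcal E$ of functions on $\R^2$ and a time interval $I$, we denote by $\mathcal E(I)$ the space of restrictions to $I\times\R$, with the quotient norm. The following is the bilinear estimate of Kenig, Ponce and Vega.

\begin{lem}[\cite{KPV96}]\label{lem:kpv}
Let $-3/4<s_0\le-1/2$. For every sufficiently small $\epsilon>0$, setting $b_1=\frac12+\epsilon$ and $c_1=\frac12-2\epsilon$,
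$$
\|\partial_x(v_1v_2)\|_{Y^{s_0,-c_1}}\lesssim\|v_1\|_{Y^{s_0,b_1}}\|v_2\|_{Y^{s_0,b_1}}.
$$
\end{lem}

We also use the standard product estimates
\begin{equation}\label{eq:prod}
\|g_1g_2\|_{H^{-3/4}}\lesssim\|g_1\|_2\|g_2\|_2,\qquad \|g_1g_2\|_{H^{r-1/2}}\lesssim\|g_1\|_{H^r}\|g_2\|_{H^r}\quad(r>0).
\end{equation}

In terms of $q=-v/6$ and $f=-\gamma|u|^2/6$, the second equation of \eqref{sys} reads
\begin{equation}\label{eq:fkdv}
q_t+q_{xxx}-6qq_x=f_x.
\end{equation}
By conservation of mass, $\|f(t)\|_{L^1}$ is constant. For $\kappa\ge1$, let $\cR_\kappa=(\partial_x+2\kappa)^{-1}$. This is the convolution with $e^{-2\kappa x}\one_{x>0}$, so it is bounded on $L^1$ and
\begin{equation}\label{eq:R}
\|\cR_\kappa(g_1g_2)\|_2\le\frac{1}{2\sqrt\kappa}\|g_1\|_2\|g_2\|_2.
\end{equation}

\begin{lem}\label{lem:miura}
Let $q$ be real with $\|\cR_\kappa q\|_2\le\sqrt\kappa/4$. There is a unique real $w=W_\kappa(q)$ such that
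\begin{equation}\label{eq:miura}
q=w_x+2\kappa w+w^2,\qquad \|w\|_2\le\sqrt\kappa/2.
\end{equation}
Given $f\in L^2$, there is a unique $G\in L^2$ such that
\begin{equation}\label{eq:G}
G=\cR_\kappa(f_x-2wG).
\end{equation}
If primes denote a second set of such functions, then
\begin{gather}
\tfrac23\|\cR_\kappa(q-q')\|_2\le\|w-w'\|_2\le2\|\cR_\kappa(q-q')\|_2,\qquad \|w-w'\|_{H^{1/4}}\sim_\kappa\|q-q'\|_{H^{-3/4}},\label{eq:bilip}\\
\|G-G'\|_{H^{1/4}}\lesssim_\kappa\|f-f'\|_{H^{1/4}}+\|w-w'\|_2\|f'\|_2,\label{eq:Gdiff}\\
\|G\|_{L^1}\lesssim_\kappa(1+\|w\|_{L^\infty})\|f\|_{L^1}.\label{eq:GL1}
\end{gather}
Finally, if $q,f$ are smooth, solve \eqref{eq:fkdv}, and $\|\cR_\kappa q(t)\|_2\le\sqrt\kappa/4$ for all $t$, then $w$ is smooth and solves the forced Gardner equation
\begin{equation}\label{eq:gardner}
w_t+w_{xxx}=\partial_x(6\kappa w^2+2w^3)+G.
\end{equation}
\end{lem}

\begin{proof}
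By \eqref{eq:R}, the map $w\mapsto\cR_\kappa(q-w^2)$ preserves the ball $\|w\|_2\le\sqrt\kappa/2$ and has Lipschitz constant $1/2$ there. This gives $w$ and the first part of \eqref{eq:bilip}. The second part follows from the first, \eqref{eq:prod}, and $q-q'=(\partial_x+2\kappa+w+w')(w-w')$.

The operator $g\mapsto2\cR_\kappa(wg)$ has norm at most $1/2$ on $L^2$. Hence $G$ exists, is unique, and satisfies $\|G\|_2\le2\|f\|_2$. To obtain \eqref{eq:Gdiff}, estimate
$$
G-G'=\cR_\kappa\big((f-f')_x-2w(G-G')-2(w-w')G'\big)
$$
first in $L^2$, and then in $H^{1/4}$ by \eqref{eq:prod}. The function $g=f-G$ solves $g=2\cR_\kappa(\kappa f+wf-wg)$. Thus $\|g\|_2\lesssim_\kappa(1+\|w\|_{L^\infty})\|f\|_{L^1}$. The same bound for $\|g\|_{L^1}$ follows from $\|wg\|_{L^1}\le\|w\|_2\|g\|_2$, and this proves \eqref{eq:GL1}.

The smoothness of $w$ follows from the implicit function theorem and a bootstrap with \eqref{eq:prod}. Equation \eqref{eq:gardner} is a consequence of Miura's identity
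$$
q_t+q_{xxx}-6qq_x=(\partial_x+2\kappa+2w)\big(w_t+w_{xxx}-\partial_x(6\kappa w^2+2w^3)\big)
$$
and of the uniqueness of $G$.
\end{proof}

\begin{lem}\label{lem:E}
On the ball $\|q\|_{H^{-3/4}}\le1/4$, the functional
$$
E(q)=\Big(\sum_{\kappa\ge1\text{ dyadic}}\kappa^{1/2}\|W_\kappa(q)\|_2^2\Big)^{1/2}
$$
satisfies $E(q)\sim\|q\|_{H^{-3/4}}$ and $|E(q)-E(q')|\lesssim\|q-q'\|_{H^{-3/4}}$. It is conserved by smooth solutions of \eqref{eq:fkdv} with $f=0$, as long as they remain in the ball.
\end{lem}

\begin{proof}
Since $\|\cR_\kappa q\|_2\le\|q\|_{H^{-3/4}}$, every $W_\kappa(q)$ is defined. The estimates follow from \eqref{eq:bilip} and $\sum_\kappa\kappa^{1/2}(\xi^2+4\kappa^2)^{-1}\sim\jap{\xi}^{-3/2}$. If $f=0$, then $G=0$, and \eqref{eq:gardner} conserves $\|w\|_2$.
\end{proof}

We can now give the precise form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:main2}
Let $\alpha,\beta,\gamma\in\R$. For all data in $H^\infty\times H^\infty$, system \eqref{sys} has a unique global smooth solution. With $m=|\gamma|\|u_0\|_2^2$ and an absolute constant $C$,
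\begin{equation}\label{eq:growth}
\|v(t)\|_{H^{-3/4}}\le C\big(1+\|v_0\|_{H^{-3/4}}+m\big)^2e^{Cm|t|}.
\end{equation}
Given $(k,s)\in\overline\cA$ and $R,T>0$, any two smooth solutions whose data have norm at most $R$ in $H^k\times H^s$ satisfy
\begin{equation}\label{eq:lip}
\sup_{|t|\le T}\|(u-u',v-v')(t)\|_{H^k\times H^s}\lesssim_{R,T}\|(u_0-u_0',v_0-v_0')\|_{H^k\times H^s}.
\end{equation}
Consequently, the data-to-solution map has a unique continuous extension
$$
H^k\times H^s\to C(\R;H^k\times H^s),
$$
which satisfies \eqref{eq:growth} and \eqref{eq:lip}. Its values lie in $L^6_{\rm loc}(\R^2)\times L^2_{\rm loc}(\R^2)$ and solve \eqref{sys} in the sense of distributions.
\end{thm}

By density, this map extends any continuous local flow which agrees with the classical one on smooth data.

\section{Linear and transversality estimates}\label{sec:linear}

We begin with four elementary facts. If $z$ has modulation $\lesssim L$, then $\|z\|_{L^pL^2}\lesssim L^{1/2-1/p}\|z\|_2$ for $p\ge2$. Multiplication by a function in $C_c^\infty(\R_t)$ is bounded on every $Z^{r,c}$. Multiplication by $\one_I(t)$ is bounded on $Z^{r,c}$ for $|c|<1/2$, uniformly in the interval $I$. Finally, by Schur's test,
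\begin{equation}\label{eq:schur}
\sum_NN^{2r}\|z_{\gtrsim N}\|_{Z^{0,c}}^2\lesssim\|z\|_{Z^{r,c}}^2,\qquad r>0.
\end{equation}

The Strichartz, local smoothing and maximal function estimates \cite{KPV91,KPV93}, combined with the transference principle \cite[Lemma 2.9]{Tao}, give for $c>1/2$
\begin{align}
\|u\|_{L^4L^\infty}&\lesssim\|u\|_{X^{0,c}},&\|w\|_{L^4L^\infty}&\lesssim\|w\|_{Y^{-1/4,c}},\label{eq:str}\\
\|w_x\|_{L^\infty_xL^2_t}&\lesssim\|w\|_{Y^{0,c}},&\|w\|_{L^4_xL^\infty_t}&\lesssim\|w\|_{Y^{1/4,c}}.\label{eq:kato}
\end{align}
In the second estimate of \eqref{eq:str}, low frequencies are handled by Bernstein's inequality. For functions of modulation $\lesssim L$, the norm $Z^{r,c}$ on the right can be replaced with $L^{1/2}$ times the norm $Z^{r,0}$.

\begin{lem}\label{lem:L2Linf}
We have $\|u\|_{L^2L^\infty}\lesssim\|u\|_{X^{0,a}}$ and $\|w\|_{L^2L^\infty}\lesssim\|w\|_{Y^{-1/4,a}}$. By duality,
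\begin{equation}\label{eq:L2L1}
\|F\|_{Y^{1/4,-a}}\lesssim\|F\|_{L^2L^1}.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ have modulation $\lesssim L$. Take a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and $\hat\chi$ compactly supported. On $I_j=[j/L,(j+1)/L]$, H\"older's inequality and \eqref{eq:str} yield
$$
\|u\|_{L^2_{I_j}L^\infty}\le L^{-1/4}\|\chi(Lt-j)u\|_{L^4L^\infty}\lesssim L^{1/4}\|\chi(Lt-j)u\|_2.
$$
Square and sum in $j$. Then sum over dyadic $L$, using $a>1/4$. The proof for $w$ is the same.
\end{proof}

The next lemma is the usual transversality estimate.

\begin{lem}\label{lem:trans}
Let $\phi_1,\phi_2\in\{\xi^3,\xi^2,-\xi^2\}$, and let $\hat z_j$ be supported in $|\tau-\phi_j(\xi)|\lesssim L_j$. If $B$ is a bilinear spatial multiplier with symbol bounded by $|\phi_1'(\xi_1)-\phi_2'(\xi_2)|^{1/2}$, then
$$
\|B(z_1,z_2)\|_2\lesssim(L_1L_2)^{1/2}\|z_1\|_2\|z_2\|_2.
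$$
\end{lem}

\begin{proof}
Fix $(\tau,\xi)$ and set $h(\xi_1)=\phi_1(\xi_1)+\phi_2(\xi-\xi_1)$. By Cauchy-Schwarz, it suffices to check that
$$
\min\{L_1,L_2\}\int|h'(\xi_1)|\one_{|h(\xi_1)-\tau|\lesssim L_1+L_2}\,d\xi_1\lesssim L_1L_2.
$$
This holds because $h$ has at most three intervals of monotonicity.
\end{proof}

For the product $u_1\bar u_2$, the phases are $-\xi^2$ and $\xi^2$, and $|\phi_1'-\phi_2'|=2|\xi_1+\xi_2|$. Treating the output frequencies $|\xi|\le 2$ by Bernstein's inequality, we obtain
\begin{equation}\label{eq:uu}
\|u_1\bar u_2\|_{L^2H^{r+1/2}}\lesssim\|u_1\|_{X^{r,c}}\|u_2\|_{X^{r,c}},\qquad r\ge0,\quad c>1/2.
\end{equation}

On the boundary of $\cA$ we will work with modulation exponents $0\le e<1/2$. The forcing terms are then measured in the norm
$$
\|F\|_{\cN_Z^{r,e}}=\|F\|_{Z^{r,e-1}}+\sup_{|I|\le2}\Big\|\int_IS(-t)F(t)\,dt\Big\|_{H^r}.
$$
Since $\one_I\in H^c(\R)$ for $c<1/2$, we have $Z^{r,-c}\hookrightarrow\cN_Z^{r,e}$ for such $c$. Let $Q_{\le L}$ be the multiplier with symbol $\psi((\tau-\phi(\xi))/L)$, and let $Q_{>L}=1-Q_{\le L}$.

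\begin{lem}\label{lem:duhamel}
Let $\cL z=F$ on an interval $I\ni t_0$ with $|I|\le1$.
\begin{enumerate}
\item If $0\le c<1/2<e\le1-c$, then $\|z\|_{Z^{r,e}(I)}\lesssim\|z(t_0)\|_{H^r}+|I|^{1-c-e}\|F\|_{Z^{r,-c}(I)}$.
\item If $0\le e<1/2$, then $\|z\|_{L^\infty_IH^r}+\|z\|_{Z^{r,e}(I)}\lesssim\|z(t_0)\|_{H^r}+\|F\|_{\cN^{r,e}_Z(I)}$.
\end{enumerate}
Moreover, for $0\le e<1/2$ and $L\ge 1$,
\begin{equation}\label{eq:highmod}
\|Q_{>L}F\|_{\cN_Z^{0,e}}\lesssim L^{e-1}\|F\|_2+L^{-1}\|F\|_{L^\infty L^2}.
\end{equation}
\end{lem}

\begin{proof}
Part (1) is \cite[Lemma 2.1]{GTV}. For (2), extend $F$ and solve $\cL z=F$ on $\R$. Duhamel's formula bounds $z$ in $L^\infty H^r$ on $[t_0-2,t_0+2]$. If $\eta$ is a cutoff supported in this interval and equal to $1$ on $[t_0-1,t_0+1]$, then
$$
\|\eta z\|_{Z^{r,e}}\lesssim\|\eta z\|_{L^2H^r}+\|\cL(\eta z)\|_{Z^{r,e-1}}\lesssim\|z\|_{L^\infty_{[t_0-2,t_0+2]}H^r}+\|F\|_{Z^{r,e-1}}.
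$$
For \eqref{eq:highmod}, note that $(1-\psi(\tau/L))/(i\tau)$ is the Fourier transform of $h(Lt)$, for a fixed $h\in L^1(\R)$. Thus $S(-t)Q_{>L}F$ is the time derivative of $h(L\,\cdot)*(S(-\,\cdot)F)$, whose $L^\infty L^2$ norm is $\lesssim L^{-1}\|F\|_{L^\infty L^2}$.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}

The Bourgain norms depend only on the modulus of the Fourier transform. When estimating them, we may therefore assume that all transforms are nonnegative, split the domain of integration, and discard frequency restrictions.

Both coupling terms are dual to the form $\iint vu_1\bar u_2\,dx\,dt$. Denote the frequencies of $v,u_1,u_2$ by $\xi,\mu_1,\mu_2$, so that $\mu_2=\mu_1+\xi$. The sum of the three modulations is at least $|\Phi|$, where
\begin{equation}\label{eq:Phi}
\Phi=\xi^3+\mu_2^2-\mu_1^2=\xi(\xi^2+\mu_1+\mu_2).
\end{equation}
For the pairs $(v,u_1)$ and $(v,\bar u_2)$, the quantity $|\phi_1'-\phi_2'|$ in Lemma \ref{lem:trans} is $|3\xi^2+2\mu_j|$, with $j=1$ and $j=2$ respectively.

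\begin{lem}\label{lem:tri}
Let $c>1/2$ and $M\ge0$. If $u_1$ has frequencies $|\mu_1|\ge M$, then
$$
\Big|\iint P_Nv\,u_1\bar u_2\,dx\,dt\Big|\lesssim(N^2+M)^{-1/2}\|P_Nv\|_{Y^{0,c}}\|u_1\|_{X^{0,a}}\|u_2\|_{X^{0,a}}.
$$
\end{lem}

\begin{proof}
Assume that the three functions have unit $L^2$ norm and dyadic modulations $L_0,L_1,L_2\ge1$. As $c>1/2$ and $a>1/4$, it is enough to prove that the integral $\mathcal I$ satisfies
$$
|\mathcal I|\lesssim(N^2+M)^{-1/2}L_0^{1/2}(L_1L_2)^{1/4}.
$$
If $N\le4$ and $M<16N^2$, simply use $\|P_Nv\|_{L^\infty_{t,x}}\lesssim L_0^{1/2}$. We exclude this case from now on.

\smallskip\noindent\underline{\textbf{Case A.}} $|3\xi^2+2\mu_j|\ge\max\{\xi^2,M/16\}$ for $j=1,2$. This always holds if $M\ge16N^2$. Applying Lemma \ref{lem:trans} to either pair,
$$
|\mathcal I|\lesssim(N^2+M)^{-1/2}L_0^{1/2}\min\{L_1,L_2\}^{1/2}.
$$

\noindent\underline{\textbf{Case B.}} In the remaining region, $M<16N^2$, $N\ge8$, and $|3\xi^2+2\mu_j|<4\xi^2$ for some $j$. Where both $|3\xi^2+2\mu_j|$ are at least $\xi^2$, the argument of Case A still applies. So we may assume that $|3\xi^2+2\mu_j|<\xi^2$ for some $j$. Then $\mu_1+\mu_2<-2\xi^2+|\xi|$, and \eqref{eq:Phi} gives $\max\{L_0,L_1,L_2\}\gtrsim N^3$. If $L_0$ is the largest, Bernstein's inequality yields, for $\{i,j\}=\{1,2\}$ and $L_i\le L_j$,
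$$
|\mathcal I|\le\|P_Nv\|_{L^2L^\infty}\|u_i\|_{L^\infty L^2}\|u_j\|_2\lesssim N^{1/2}L_i^{1/2}\lesssim N^{-1}L_0^{1/2}(L_1L_2)^{1/4}.
$$
If $L_j$ is the largest, with $\{i,j\}=\{1,2\}$, then \eqref{eq:str} gives
\[
|\mathcal I|\le\|P_Nv\|_{L^4L^\infty}\|u_i\|_{L^4L^2}\|u_j\|_2\lesssim N^{-1/4}L_0^{1/2}L_i^{1/4}\lesssim N^{-1}L_0^{1/2}(L_1L_2)^{1/4}.\qedhere
\]
\end{proof}

We sum in $N$ and combine the result with Lemma \ref{lem:L2Linf}. For $c>1/2$, this gives
\begin{equation}\label{eq:pot}
\|(v_1+v_2)z\|_{X^{0,-a}}\lesssim\big(\|v_1\|_{Y^{-3/4,c}}+\|v_2\|_{L^\infty L^1}\big)\|z\|_{X^{0,a}}.
\end{equation}
To propagate regularity, we introduce
\begin{align*}
\cH(v,u)&=\sum_NP_N(v\,u_{\ll N})=\sum_{N\ge N_0}P_N(\tP_Nv\,u_{\ll N}),\\
\cC(u_1,u_2,z)&=\sum_NP_N\big(u_1\bar u_2z_{\gtrsim N}+u_{1,\ll N}\,u_2\,\overline{z_{\gtrsim N}}+u_{1,\ll N}\,\overline{u_{2,\ll N}}\,z_{\gtrsim N}\big).
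\end{align*}
Since $P_N(|u_{\ll N}|^2u_{\ll N})=0$, we have $\cC(u,u,u)=|u|^2u$. Similarly,
\begin{equation}\label{eq:para}
\tP_N(w_1w_2)=\tP_N(w_{1,\gtrsim N}\,w_2+w_{1,\ll N}\,w_{2,\gtrsim N}).
\end{equation}

\begin{lem}\label{lem:schr}
Let $r>0$ and $v=v_1+v_2$. Then
\begin{align}
\|vz-\cH(v,z)\|_{X^{r,-a}}&\lesssim\big(\|v_1\|_{Y^{-3/4,b}}+\|v_2\|_{L^\infty L^1}\big)\|z\|_{X^{r,a}},\label{eq:s1}\\
\|\cC(u_1,u_2,z)\|_{X^{r,-a}}&\lesssim\|u_1\|_{L^\infty L^2}\|u_2\|_{L^\infty L^2}\|z\|_{X^{r,a}},\label{eq:s2}\\
\|\cH(v_1+w_1w_2,u)\|_{X^{r,-a}}&\lesssim\big(\|v_1\|_{Y^{r-1,b}}+\|w_1\|_{Y^{r,b}}\|w_2\|_{Y^{r,b}}\big)\|u\|_{X^{0,a}}.\label{eq:s3}
\end{align}
\end{lem}

\begin{proof}
We have $vz-\cH(v,z)=\sum_NP_N(vz_{\gtrsim N})$. Hence \eqref{eq:s1} and \eqref{eq:s2} follow by applying \eqref{eq:pot} or Lemma \ref{lem:L2Linf} to each summand and using \eqref{eq:schur}. By Lemma \ref{lem:tri} and \eqref{eq:pot}, the $N$-th summand in \eqref{eq:s3} is bounded in $X^{0,-a}$ by a constant times
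$$
\big(N^{-1}\|\tP_Nv_1\|_{Y^{0,b}}+\|\tP_N(w_1w_2)\|_{L^\infty L^1}\big)\|u\|_{X^{0,a}}.
$$
We conclude by \eqref{eq:para}, the embedding $Y^{0,b}\hookrightarrow L^\infty L^2$, and \eqref{eq:schur}.
\end{proof}

We turn to the Gardner and KdV nonlinearities. For $n=2,3$, let $T_n$ be the product of $n$ functions, restricted to the region where the first frequency is the largest in modulus. Thus $w^2=2T_2(w,w)$ and $w^3=3T_3(w,w,w)$. The next estimates are variants of those in \cite{KPV93,KPV96}.

\begin{lem}\label{lem:gardner}
For $r\ge0$,
\begin{align*}
\|\partial_xT_2(z,y)\|_{Y^{r,-1/4}}&\lesssim\|z\|_{Y^{r,b}}\|y\|_{Y^{0,b}},\\
\|\partial_xT_3(z,y_1,y_2)\|_{L^2H^r}&\lesssim\|z\|_{Y^{r,b}}\|y_1\|_{Y^{1/4,b}}\|y_2\|_{Y^{1/4,b}}.
\end{align*}
\end{lem}

\begin{proof}
The output frequency satisfies $|\xi|\lesssim|\xi_1|$, so we may take $r=0$. For $T_3$, move the derivative onto $z$ and apply H\"older's inequality with \eqref{eq:kato}.

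For $T_2$, if $|\xi_2|\le|\xi_1|/2$, then $|\xi|\lesssim|\xi_1^2-\xi_2^2|^{1/2}$, and Lemma \ref{lem:trans} gives a bound in $L^2$. Otherwise $|\xi|\lesssim|\xi_1|\sim|\xi_2|$. The largest of the three modulations, say $L$, satisfies $L\ge|\xi\xi_1\xi_2|$. Therefore $|\xi|\lesssim|\xi_j|^{1/4}L^{1/4}$ for $j=1,2$. Place $|\xi_j|^{1/4}$ on an input which does not carry $L$, and estimate this input in $L^4L^\infty$ by \eqref{eq:str}. The other input is estimated in $L^4L^2$, by means of $Y^{0,1/4}\hookrightarrow L^4L^2$. The factor $L^{1/4}$ is absorbed by this input or by the output, whichever carries it.
\end{proof}

Write $v^2=2\sum_NP_Nv\,v_{\ll N}+\cD(v,v)$. Here $\cD(y_1,y_2)$ is a sum of products $P_{N_1}y_1\,P_{N_2}y_2$ with $N_1\sim N_2$.

\begin{lem}\label{lem:kdvweak}
Let $b_1,c_1$ be as in Lemma \ref{lem:kpv}, with $s_0=-1/2$ and $\epsilon<1/20$. If $s_1>-1/20$ and $0\le s<2s_1+1/2$, then
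\begin{align*}
\Big\|\partial_x\sum_NP_Nz\,y_{\ll N}\Big\|_{Y^{s,-c_1}}&\lesssim\|z\|_{Y^{s,1/6}}\|y\|_{Y^{s_1,b_1}},\\
\|\partial_x\cD(y_1,y_2)\|_{Y^{s,-c_1}}&\lesssim\|y_1\|_{Y^{s_1,b_1}}\|y_2\|_{Y^{s_1,b_1}}.
\end{align*}
\end{lem}

\begin{proof}
By Lemma \ref{lem:kpv}, the terms of $\cD$ at frequency $N_1$ contribute $N_1^{s+1/2}N_1^{-1-2s_1}$ times the right-hand side. This is summable.

For the first estimate, let $K\le N/32$ and $\mathcal I=\iint\partial_x(P_Nz\,P_Ky)\,\bar g$. Assume that $P_Nz$, $P_Ky$, $g$ have unit $L^2$ norm and modulations $L_1,L_2,L_3$. Lemma \ref{lem:trans}, applied to $P_Ky$ and either of the other two functions, and Lemma \ref{lem:kpv} give respectively
$$
|\mathcal I|\lesssim L_2^{1/2}\min\{L_1,L_3\}^{1/2}\le L_1^{1/10}L_2^{1/2}L_3^{2/5},\qquad |\mathcal I|\lesssim K^{-1/2}L_1^{b_1}L_2^{b_1}L_3^{c_1}.
$$
Take the geometric mean with weights $9/10$ and $1/10$. The resulting exponents of $L_1,L_2,L_3$ are strictly smaller than $1/6$, $b_1$, $c_1$, so that
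$$
\|\partial_x(P_Nz\,P_Ky)\|_{Y^{0,-c_1}}\lesssim K^{-1/20}\|P_Nz\|_{Y^{0,1/6}}\|P_Ky\|_{Y^{0,b_1}}.
$$
Sum in $K$, and then use almost orthogonality in $N$.
\end{proof}

The last two lemmas allow us to reach the sides $s=4k$, $s=k+2$ and $s=k-3$. In both proofs we use the following remark. If $g$ has modulation $\lesssim N^3$, then
\begin{equation}\label{eq:test}
\|g\|_{Z^{0,51/100}}\lesssim N^{3/50}\|g\|_{Z^{0,49/100}}.
\end{equation}

\begin{lem}\label{lem:upper}
Let $k\ge0$ and $s\le\min\{4k,k+2\}$. Then
\begin{equation}\label{eq:up1}
\|\partial_x(u_1\bar u_2)\|_{\cN_Y^{s,1/6}}\lesssim\|u_1\|_{X^{k,b}}\|u_2\|_{X^{k,b}}.
\end{equation}
If $s<\min\{4k,k+1\}$, there exists $c<1/2$ such that
\begin{equation}\label{eq:up2}
\|\partial_x(u_1\bar u_2)\|_{Y^{s,-c}}\lesssim\|u_1\|_{X^{k,b}}\|u_2\|_{X^{k,b}}.
\end{equation}
\end{lem}

\begin{proof}
Estimate \eqref{eq:up2} is due to Wu \cite{Wu}, and we recover it along the way. Normalize $\|u_j\|_{X^{k,b}}=1$. The output frequencies $N<N_0$ are covered by \eqref{eq:uu}. For $N\ge N_0$, set $u_j^\flat=P_{\le\zeta N^2}u_j$, $L=\zeta N^3$, $F_N=P_N(u_1^\flat\overline{u_2^\flat})$, and write
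$$
P_N(u_1\bar u_2)=A_N+Q_{>L}F_N+Q_{\le L}F_N.
$$

\noindent\underline{\textbf{Case A.}} \emph{The term $A_N$.} Here the two input frequencies are comparable to a dyadic number $M\gtrsim N^2$. By Lemma \ref{lem:tri}, for any $c>1/2$,
\begin{equation}\label{eq:AN}
\|\partial_xA_N\|_{Y^{4k,-c}}\lesssim\sum_{M\gtrsim N^2}(N^2/M)^{1/2+2k}d_M,\qquad\text{with }\sum_Md_M\lesssim1.
\end{equation}
The right-hand side is summable in $N$. The supremum in the definition of $\cN_Y^{4k,1/6}$ obeys the same bound. Indeed, we test against $\one_IS(t)g$, with $g\in L^2(\R)$, and write $\one_I=\one_I\eta$ for a unit-scale cutoff $\eta$. We have $\|\eta S(t)g\|_{Y^{0,1}}\lesssim\|g\|_2$. The factor $\one_I$ is placed on $u_1$, which is allowed because Lemma \ref{lem:tri} only involves $\|u_1\|_{X^{0,a}}$, and $a<1/2$.

For \eqref{eq:up2}, interpolate \eqref{eq:AN} with the bound $\|\partial_xA_N\|_2\lesssim N^{1/2}$ given by \eqref{eq:uu}. For every $\nu>0$, this produces $c<1/2$ with $\|\partial_xA_N\|_{Y^{4k,-c}}\lesssim N^\nu$.

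\smallskip\noindent\underline{\textbf{Case B.}} \emph{The term $Q_{>L}F_N$.} Let $e_N=N^k\sum_j\|u_{j,\gtrsim N}\|_{X^{0,b}}$. This sequence is bounded, and it is square summable if $k>0$. Decompose the product as in \eqref{eq:para}. Using \eqref{eq:uu} and the Sobolev and Bernstein inequalities,
$$
\|F_N\|_2\lesssim N^{-k-1/2}e_N,\qquad
\|F_N\|_{L^\infty L^2}\lesssim\begin{cases}N^{-k}e_N,&k>1/2,\\ N^{1/2-k}e_N,&k\le1/2.\end{cases}
$$
By \eqref{eq:highmod}, the $\cN_Y^{s,1/6}$ norm of $\partial_xQ_{>L}F_N$ is $\lesssim N^{s-k-2}e_N$ if $k>1/2$, and $\lesssim N^{s-k-3/2}e_N$ if $k\le1/2$. In the latter case $s-k\le3k\le3/2$. These bounds are therefore square summable, also when $k=0$. For \eqref{eq:up2}, we use $\|\partial_xQ_{>L}F_N\|_{Y^{s,-c}}\lesssim N^{s-k+1/2-3c}$, with $c$ close to $1/2$.

\smallskip\noindent\underline{\textbf{Case C.}} \emph{The term $Q_{\le L}F_N$.} Test against $g$ with frequency $\sim N$, modulation $\le2L$ and $\|g\|_{Y^{0,49/100}}\le1$. Both input frequencies are at most $2\zeta N^2$ in modulus, so $|\Phi|\ge N^3/10$. Hence one of the inputs has modulation $\gtrsim N^3$. We estimate it in $L^2$ and gain $N^{-3b}$. Lemma \ref{lem:trans}, applied to $g$ and the other input, gains $N^{-1}$. One of the input frequencies is $\gtrsim N$, which gains $N^{-k}$. By \eqref{eq:test},
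$$
\|\partial_xQ_{\le L}F_N\|_{Y^{s,-49/100}}\lesssim N^{s+1}N^{-21/10}N^{-1}N^{-k}N^{3/50}\le N^{-1/25}.
$$
This is acceptable for both \eqref{eq:up1} and \eqref{eq:up2}.
\end{proof}

For $N\ge N_0$, let $\Pi_N$ be the composition of $\tP_N$ with the projection onto the time frequencies $|\tau|\le\zeta N^3$. Define
$$
\|w\|_{\cW^\sigma}=\|w\|_{Y^{\sigma,b}}+\sup_{N\ge N_0}N^{\sigma+3}\|\Pi_Nw\|_2.
$$

\begin{lem}\label{lem:lower}
Let $\sigma>0$. Then
\begin{equation}\label{eq:Piww}
\|\Pi_N(w_1w_2)\|_2\lesssim N^{-\sigma-8/5}\|w_1\|_{Y^{\sigma,b}}\|w_2\|_{Y^{\sigma,b}}.
\end{equation}
If $v=(\partial_x+2\kappa)w_0+w_1w_2$ and $\Gamma=\|w_0\|_{\cW^\sigma}+\|w_1\|_{Y^{\sigma,b}}\|w_2\|_{Y^{\sigma,b}}$, then
\begin{equation}\label{eq:low}
\|\cH(v,u)\|_{\cN_X^{k,a}}\lesssim_\kappa
\begin{cases}
\Gamma\|u\|_{X^{0,b}},&k\le\sigma+1,\\
\Gamma\big(\|u\|_{X^{0,b}}+\|u\|_{L^\infty_{t,x}}\big),&k\le\sigma+2.
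\end{cases}
\end{equation}
\end{lem}

\begin{proof}
If $\xi=\xi_1+\xi_2$ and $|\xi|\ge N/4$, then $|\xi_1^3+\xi_2^3|\ge|\xi|^3/4\ge2^{-8}N^3$. Hence one of the inputs in \eqref{eq:Piww} has modulation $\gtrsim N^3$. Estimate it in $L^2$ and the other one in $L^\infty L^2$. By Bernstein's inequality we obtain the factor $N^{1/2}N^{-3b}N^{-\sigma}$, as claimed.

Set $v_N=\tP_Nv$. There is a sequence $(e_N)$ with $\|e_N\|_{\ell^2}\lesssim\Gamma$ such that, for every $c>1/2$ and every $g$ with frequencies $|\xi|\le2N$,
\begin{equation}\label{eq:vN}
\|v_N\|_{L^\infty L^2}\lesssim N^{1-\sigma}e_N,\quad \|v_Ng\|_2\lesssim N^{-\sigma}\Gamma\|g\|_{X^{0,c}},\quad \|\Pi_Nv\|_2\lesssim N^{-\sigma-8/5}\Gamma.
\end{equation}
The first bound follows from \eqref{eq:para}, Bernstein's inequality and \eqref{eq:schur}. In the second, the contribution of $w_0$ is handled by Lemma \ref{lem:trans}. That of $w_1w_2$ is at most $\|\tP_N(w_1w_2)\|_{L^4L^2}\|g\|_{L^4L^\infty}$, and we use \eqref{eq:para} and \eqref{eq:str}, with the high-frequency factor in $L^\infty L^2$. The third bound follows from \eqref{eq:Piww}.

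Let $H_N=P_N(v_Nu_{\ll N})$ and $L=\zeta N^3/8$. By \eqref{eq:highmod} and \eqref{eq:vN},
$$
\|Q_{>L}H_N\|_{\cN_X^{k,a}}\lesssim N^{k-\sigma-3+3a}\,\Gamma\|u\|_{X^{0,b}}+N^{k-\sigma-2}e_N\|u_{\ll N}\|_{L^\infty_{t,x}}.
$$
Recall that $3a<1$ and $\|u_{\ll N}\|_{L^\infty_{t,x}}\lesssim\min\{N^{1/2}\|u\|_{X^{0,b}},\|u\|_{L^\infty_{t,x}}\}$. Thus the $\ell^2$ norm of this sequence is bounded by the right-hand side of \eqref{eq:low}.

We test $Q_{\le L}H_N$ against $g$ with frequencies $N/2\le|\xi|\le2N$, modulation $\le2L$ and $\|g\|_{X^{0,49/100}}\le1$. The product $Q_{\le L}u_{\ll N}\,\bar g$ has spatial frequency $\sim N$ and time frequency at most $4L+8N^2\le\zeta N^3$. Therefore, by \eqref{eq:vN}, \eqref{eq:uu} and \eqref{eq:test},
\begin{align*}
\Big|\iint v_Nu_{\ll N}\bar g\Big|&\le\|v_Ng\|_2\|Q_{>L}u_{\ll N}\|_2+\|\Pi_Nv\|_2\|Q_{\le L}u_{\ll N}\,\bar g\|_2\\
&\lesssim\big(N^{-\sigma}N^{-3b}+N^{-\sigma-8/5}N^{-1/2}\big)N^{3/50}\,\Gamma\|u\|_{X^{0,b}}.
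\end{align*}
For $k\le\sigma+2$, this gives $\|Q_{\le L}H_N\|_{X^{k,-49/100}}\lesssim N^{-1/25}\Gamma\|u\|_{X^{0,b}}$, which is summable.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

We first record a basic local result (compare \cite{BOP,CL}).

\begin{lem}\label{lem:local}
Let $s_0,b_1$ be as in Lemma \ref{lem:kpv}. Data of norm at most $R$ in $L^2\times H^{s_0}$ give rise to a unique solution in $X^{0,b}(I)\times Y^{s_0,b_1}(I)$, where $I=[-\delta,\delta]$ and $\delta=\delta(R)>0$. The solution is a Lipschitz function of the data, and it is smooth if the data belong to $H^\infty\times H^\infty$. For small data $\varphi$, it exists on $[0,1]$ and equals $\sum_{n\ge1}U_n[\varphi]$, where $U_n$ is homogeneous of degree $n$ over $\R$ and
\begin{equation}\label{eq:series}
\sup_{0\le t\le1}\|U_n[\varphi](t)\|_{L^2\times H^{s_0}}\le\big(C\|\varphi\|_{L^2\times H^{s_0}}\big)^n.
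\end{equation}
\end{lem}

\begin{proof}
The terms $uv$ and $|u|^2u$ are bounded in $X^{0,-a}$ by \eqref{eq:pot}. The terms $\partial_x(v^2)$ and $\partial_x|u|^2$ are bounded in $Y^{s_0,-c_1}$ by Lemma \ref{lem:kpv} and \eqref{eq:uu}. Since $a+b<1$ and $c_1+b_1<1$, Lemma \ref{lem:duhamel}(1) provides a positive power of $\delta$. The contraction principle and the Picard expansion (see \cite{BT}) then apply. Regularity persists because $\jap{\xi}^n\lesssim\sum_j\jap{\xi_j}^n$ makes the estimates in $X^{n,b}\times Y^{s_0+n,b_1}$ linear in the highest norm.
\end{proof}

The following a priori bound is the core of the proof.

\begin{prop}[Forced KdV]\label{prop:forced}
Let $q,f$ be smooth real functions which solve \eqref{eq:fkdv} on a compact interval $J\ni0$, with $\sup_J\|f(t)\|_{L^1}\le m$.
\begin{enumerate}
\item There is an absolute constant $C$ such that, for $t\in J$,
$$
\|q(t)\|_{H^{-3/4}}\le C\big(1+\|q(0)\|_{H^{-3/4}}+m\big)^2e^{Cm|t|}.
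$$
\item If $\sup_J\|q(t)\|_{H^{-3/4}}\le R$ and $\kappa\ge\kappa(R,m)$, then $w=W_\kappa(q)$ is defined on $J$, and $\|w\|_{Y^{1/4,b}(I)}\le C_\kappa$ for every $I\subset J$ with $|I|\le\kappa^{-3}$.
\end{enumerate}
\end{prop}

\begin{proof}
By the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to prove (1) for $t\ge0$. Let $\epsilon_0$ be a small absolute constant.

\smallskip\noindent\textit{Step 1. Comparison with the free flow.} Let $I=[t_0,t_1]$ with $|I|\le1$, and suppose that $m\le\epsilon_0$ and $\sup_I\|q\|_{H^{-3/4}}\le\epsilon_0$. We claim that $w=W_1(q)$ satisfies
\begin{equation}\label{eq:onestep}
\|w\|_{Y^{1/4,b}(I)}\lesssim\epsilon_0,\qquad E(q(t))\le E(q(t_0))+Cm\quad(t\in I).
\end{equation}
Let $I'=[t_0,t']\subset I$ be such that $\|w\|_{L^2_{I'}L^\infty}\le1$. By \eqref{eq:L2L1} and \eqref{eq:GL1},
$$
\|\one_{I'}G\|_{Y^{1/4,-a}}\lesssim\|G\|_{L^2_{I'}L^1}\lesssim m.
$$
Regard $G$ as a given function in \eqref{eq:gardner}. By \eqref{eq:bilip} and Lemmas \ref{lem:duhamel}(1) and \ref{lem:gardner}, the Duhamel map of this equation is a contraction on a ball of radius $C\epsilon_0$ in $Y^{1/4,b}(I')$. The factor $|I|^{1-a-b}$ in Lemma \ref{lem:duhamel}(1), used on short subintervals, gives uniqueness in the whole space $Y^{1/4,b}(I')$. Hence the fixed point is $w$, and Lemma \ref{lem:L2Linf} yields $\|w\|_{L^2_{I'}L^\infty}\lesssim\epsilon_0$. By continuity in $t'$, we may take $I'=I$. This proves the first part of \eqref{eq:onestep}.

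Let $\tilde q$ be the global smooth solution of KdV \cite{BS} with $\tilde q(t_0)=q(t_0)$. By Lemma \ref{lem:E} and continuity, $\|\tilde q(t)\|_{H^{-3/4}}\lesssim\epsilon_0$ and $E(\tilde q(t))=E(q(t_0))$ for all $t$. The function $W_1(\tilde q)$ is the fixed point of the same Duhamel map, with $G$ replaced by $0$. Therefore $\|w-W_1(\tilde q)\|_{Y^{1/4,b}(I)}\lesssim m$. By \eqref{eq:bilip}, $\|q(t)-\tilde q(t)\|_{H^{-3/4}}\lesssim m$ on $I$. Since $E$ is Lipschitz, \eqref{eq:onestep} follows.

\smallskip\noindent\textit{Step 2. Iteration.} Let $\Lambda$ be a large absolute constant, and suppose that $\|q(t_0)\|_{H^{-3/4}}$ and $m$ are at most $\epsilon_0/\Lambda$. As long as $\|q\|_{H^{-3/4}}\le\epsilon_0$, Step 1 and Lemma \ref{lem:E} give
$$
\|q(t)\|_{H^{-3/4}}\le C\big(\|q(t_0)\|_{H^{-3/4}}+m(1+t-t_0)\big).
$$
By continuity, $\|q(t)\|_{H^{-3/4}}\le\epsilon_0$ for all $t\in J$ with $0\le t-t_0\le\epsilon_0/(\Lambda m)$.

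\smallskip\noindent\textit{Step 3. Scaling.} For $\lambda\ge1$, the functions
$$
q_\lambda(t,x)=\lambda^{-2}q(\lambda^{-3}t,\lambda^{-1}x),\qquad f_\lambda(t,x)=\lambda^{-4}f(\lambda^{-3}t,\lambda^{-1}x)
$$
also solve \eqref{eq:fkdv}, and they satisfy $\|f_\lambda\|_{L^1}\le\lambda^{-3}m$ and
$$
\lambda^{-3/2}\|q(t)\|_{H^{-3/4}}\le\|q_\lambda(\lambda^3t)\|_{H^{-3/4}}\le\lambda^{-3/4}\|q(t)\|_{H^{-3/4}}.
$$
For $\lambda_0=C(1+\|q(0)\|_{H^{-3/4}}+m)^{4/3}$, the hypotheses of Step 2 hold for $q_{\lambda_0}$ at time $0$. Step 2 covers a rescaled time $\epsilon_0\lambda^3/(\Lambda m)$. In the original variables this is $\epsilon_0/(\Lambda m)$, \emph{independently of $\lambda$}. At the end of this interval, replacing $\lambda$ with $\Lambda^{4/3}\lambda$ restores the hypotheses. We conclude that $\|q(t)\|_{H^{-3/4}}\le\epsilon_0(\lambda_0\Lambda^{4n/3})^{3/2}$ for some $n\le\Lambda mt/\epsilon_0$. This proves (1).

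For (2), apply Step 1 to $q_\kappa$, and note that $W_\kappa(q)(t,x)=\kappa W_1(q_\kappa)(\kappa^3t,\kappa x)$.
\end{proof}

Fix $(k,s)\in\overline\cA$ and $R,T>0$. Let $(u,v)$ and $(u',v')$ be smooth solutions on a compact interval $J$ with $0\in J\subset[-T,T]$. Assume that their data have norm at most $R$ in $H^k\times H^s$, and let $d$ be the distance between the data. From now on, constants may depend on $k,s,R,T,\alpha,\beta,\gamma$, but not on $J$ or on the solutions.

\begin{defi}
Let $z$ be a function built from $(u,v)$, and let $z'$ be its counterpart for $(u',v')$. We say that $z$ is \emph{controlled} in a space $\mathcal E$ if there are constants $\delta,C>0$ such that
$$
\|z\|_{\mathcal E(I)}+\|z'\|_{\mathcal E(I)}\le C,\qquad\|z-z'\|_{\mathcal E(I)}\le Cd
$$
for all $I\subset J$ with $|I|\le\delta$. Control of $z(0)$ in $H^r$ is defined in the same way.
\end{defi}

Bounded multilinear operators which act pointwise in time send controlled functions to controlled functions.

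\begin{lem}\label{lem:absorb}
Let $z$ be smooth, with $z(0)$ controlled in $H^r$, and suppose that $\cL z=A(y,z)+F$ on $J$. Here $y$ is a finite family of functions, controlled in certain spaces. The expression $A$ is real-linear in $z$, and it is a sum of multilinear operators, acting pointwise in time, which are bounded from those spaces and $Z^{r,e}$ into $Z^{r,-c}$, where $0\le c<1/2$. Assume that either
\begin{enumerate}
\item $1/2<e<1-c$ and $F$ is controlled in $Z^{r,-c}$, or
\item $0\le e<1/2$ and $F$ is controlled in $\cN_Z^{r,e}$.
\end{enumerate}
Then $z$ is controlled in $Z^{r,e}$ and in $L^\infty H^r$.
\end{lem}

\begin{proof}
Let $\|z\|_I$ be the sum of the two norms on a short interval $I\ni t_0$. It is finite because $z$ is smooth. Apply Lemma \ref{lem:duhamel}(1) to the contribution of $A(y,z)$, with an exponent in $(1/2,1-c)$. Apply part (1) or (2) of that lemma to the contribution of $F$. For some $\theta>0$, we get
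$$
\|z\|_I\le C\|z(t_0)\|_{H^r}+C|I|^\theta\|z\|_I+C.
$$
Choose $\delta$ so that the middle term can be absorbed, and iterate $O(T/\delta)$ times starting from $t_0=0$. This bounds $z$, and likewise $z'$. The difference solves
$$
\cL(z-z')=A(y,z-z')+\big(A(y,z')-A(y',z')\big)+(F-F').
$$
The last two terms have size $O(d)$, so the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Set $\sigma=s+1\ge1/4$.

\smallskip\noindent\textit{Step 1. The lowest regularity.} Conservation of mass and Proposition \ref{prop:forced}(1) give \eqref{eq:growth} on $J$. By Proposition \ref{prop:forced}(2), we can fix $\kappa$ so that $w=W_\kappa(-v/6)$ and $w'=W_\kappa(-v'/6)$ are bounded in $Y^{1/4,b}$ on short intervals. The first equation of \eqref{sys} becomes
$$
\cL u=-i\big(-6\alpha(w_x+2\kappa w)-6\alpha w^2+\beta|u|^2\big)u.
$$
The first term of the potential is bounded in $Y^{-3/4,b}$, and the other two are bounded in $L^\infty L^1$. By \eqref{eq:pot} and Lemma \ref{lem:duhamel}(1), $u$ is bounded in $X^{0,b}$ on short intervals, and so is $u'$. By \eqref{eq:uu}, $f$ and $f'$ are bounded in $L^2H^{1/2}$.

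Let $\Delta_I=\|u-u'\|_{X^{0,b}(I)}+\|w-w'\|_{Y^{1/4,b}(I)}$. Estimates \eqref{eq:Gdiff} and \eqref{eq:uu} give $\|G-G'\|_{L^2_IH^{1/4}}\lesssim\Delta_I$. Using \eqref{eq:pot}, \eqref{eq:gardner} and Lemma \ref{lem:gardner},
$$
\Delta_I\lesssim\|(u-u')(t_0)\|_2+\|(w-w')(t_0)\|_{H^{1/4}}+|I|^{1-a-b}\Delta_I.
$$
We absorb the last term and iterate, starting from \eqref{eq:bilip}. It follows that $u$, $w$ and $G$ are controlled in $X^{0,b}$, $Y^{1/4,b}$ and $L^2H^{1/4}$, respectively.

\smallskip\noindent\textit{Step 2. Upgrade in regularity.} Let $\sigma_*=\min\{\sigma,k+1/2\}$. Suppose that $w$ and $G$ are controlled in $Y^{r,b}$ and $L^2H^r$, for some $r\in[1/4,\sigma_*]$. Write
\begin{equation}\label{eq:usplit}
\cL u=A(y,u)-i\alpha\cH(v,u),\qquad A(y,z)=-i\alpha\big(vz-\cH(v,z)\big)-i\beta\,\cC(u,u,z),
\end{equation}
where $y=(u,w)$ and $v=-6(w_x+2\kappa w+w^2)$. By Step 1, \eqref{eq:s1} and \eqref{eq:s2}, $A$ maps $X^{r',a}$ into $X^{r',-a}$ for every $r'>0$. By \eqref{eq:s3}, $\cH(v,u)$ is controlled in $X^{r,-a}$. Thus $u$ is controlled in $X^{\min\{k,r\},b}$, by Lemma \ref{lem:absorb}(1) if $k>0$ and by Step 1 if $k=0$.

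Let $r_+=\min\{r+1/2,\sigma_*\}\le\min\{k,r\}+1/2$. By \eqref{eq:uu}, $f$ is controlled in $L^2H^{r_+}$. The same then holds for $G$, by \eqref{eq:G} and \eqref{eq:prod}. Similarly, $w(0)=\cR_\kappa(q(0)-w(0)^2)$ is controlled in $H^{r_+}$. We apply Lemmas \ref{lem:gardner} and \ref{lem:absorb}(1) to \eqref{eq:gardner}, with
$$
A(w,z)=\partial_x\big(12\kappa T_2(z,w)+6T_3(z,w,w)\big),\qquad F=G.
$$
This shows that $w$ is controlled in $Y^{r_+,b}$. After finitely many repetitions,
\begin{equation}\label{eq:ladder}
u,\ w,\ G\ \text{ are controlled in }\ X^{\min\{k,\sigma\},b},\ Y^{\sigma_*,b},\ L^2H^{\sigma_*},\ \text{ respectively.}
\end{equation}
By \eqref{eq:miura} and \eqref{eq:prod}, $v$ is controlled in $L^\infty H^{\sigma_*-1}$. This proves \eqref{eq:lip} on $J$ when $k\le\sigma\le k+1/2$.

In particular, the choice $(k,s)=(0,-1/2)$ bounds every smooth solution in $L^2\times H^{-1/2}$ on bounded time intervals. By Lemma \ref{lem:local}, smooth solutions are global. From now on we take $J=[-T,T]$. Two cases remain.

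\smallskip\noindent\underline{\textbf{Case 1.}} $\sigma<k\le\sigma+2$. Here $\sigma_*=\sigma$, so only $u$ has to be estimated. We use \eqref{eq:ladder} on $[-T-1,T+1]$. Take $\eta,\tilde\eta\in C_c^\infty(-T-1,T+1)$ with $\eta=1$ on $J$ and $\tilde\eta=1$ on the support of $\eta$. Set $w_0=\eta w$ and $w_1=\tilde\eta w$. By a partition of unity, the bounds of \eqref{eq:ladder}, including those for differences, hold on all of $\R^2$ for $\eta u$, $w_0$, $w_1$ and $\eta G$. Moreover,
$$
\cL w_0=\eta_tw_1+\partial_x(6\kappa w_0w_1+2w_0w_1^2)+\eta G.
$$
After applying $\Pi_N$, every term on the right is $O(N^{-\sigma})$ in $L^2$, by \eqref{eq:Piww} and Lemma \ref{lem:gardner}. The symbol of $\cL$ has size $N^3$ on the support of $\Pi_N$. Hence $\|w_0\|_{\cW^\sigma}\le C$. As all the terms are multilinear, we also get $\|w_0-w_0'\|_{\cW^\sigma}\le Cd$.

We have $\eta v=-6((\partial_x+2\kappa)w_0+w_0w_1)$, and $\cH(\eta v,\eta u)=\cH(v,u)$ on $J$. By Lemma \ref{lem:lower}, $\cH(v,u)$ is controlled in $\cN_X^{k_1,a}$, where $k_1=\min\{k,\sigma+1\}$. Applying Lemma \ref{lem:absorb}(2) to \eqref{eq:usplit}, with $e=c=a$, we find that $u$ is controlled in $L^\infty H^{k_1}$.

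If $k>k_1$, then $k_1>1/2$. Since $T$ is arbitrary, $u$ is controlled in $L^\infty_{t,x}$ on $[-T-1,T+1]$. We repeat the argument with the second bound in \eqref{eq:low}, and conclude that $u$ is controlled in $L^\infty H^k$.

\smallskip\noindent\underline{\textbf{Case 2.}} $k-1/2<s\le\min\{4k,k+2\}$. By \eqref{eq:ladder}, $u$ is controlled in $X^{k,b}$ and $v$ in $L^\infty H^{-1/2}$. Let $s_*=\min\{4k,k+1\}\ge0$. If $s<s_*$, set $s_1=s$. Otherwise, choose $s_1<s_*$ so close to $s_*$ that
$$
s_1>-1/20,\qquad s<2s_1+1/2.
$$
This is possible because $\min\{4k,k+2\}<2s_*+1/2$. In Lemma \ref{lem:kpv}, take $s_0=-1/2$ and $\epsilon<1/20$ so small that \eqref{eq:up2} holds with the exponents $s_1$ and $c_1$.

By Lemma \ref{lem:local}, $v$ is controlled in $Y^{-1/2,b_1}$. Since $s_1\ge-1/2$, Lemma \ref{lem:kpv} implies
$$
\|\partial_xT_2(z,y)\|_{Y^{s_1,-c_1}}\lesssim\|z\|_{Y^{s_1,b_1}}\|y\|_{Y^{-1/2,b_1}}.
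$$
We apply Lemma \ref{lem:absorb}(1) to $\cL v=-\partial_xT_2(v,v)+\gamma\partial_x|u|^2$, and obtain that $v$ is controlled in $Y^{s_1,b_1}$. If $s<s_*$, we are done. Otherwise, we write
$$
\cL v=-\partial_x\sum_NP_Nv\,v_{\ll N}+F,\qquad F=\gamma\partial_x|u|^2-\tfrac12\partial_x\cD(v,v).
$$
By \eqref{eq:up1} and Lemma \ref{lem:kdvweak}, $F$ is controlled in $\cN_Y^{s,1/6}$. The first estimate of Lemma \ref{lem:kdvweak} allows us to use Lemma \ref{lem:absorb}(2) with $e=1/6$ and $c=c_1$. Thus $v$ is controlled in $L^\infty H^s$.

\smallskip\noindent\textit{Step 3. Rough data.} We have proved \eqref{eq:lip} in all cases, and the flow extends by density. By Step 1 and \eqref{eq:str}, $u$ is controlled in $L^4L^\infty\cap L^\infty L^2\hookrightarrow L^6_{t,x}$. By \eqref{eq:kato} and $H^{1/4}\hookrightarrow L^4$, the function $v=-6(w_x+2\kappa w+w^2)$ is controlled in $L^2_{\rm loc}$. Hence smooth solutions with convergent data converge in $L^6_{\rm loc}\times L^2_{\rm loc}$, and we can pass to the limit in \eqref{sys}.
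\end{proof}

\section{Ill-posedness}\label{sec:ill}

Under the hypotheses of Theorem \ref{thm:ill}, one of the numbers
$$
k-s-3,\qquad s-k-2,\qquad s-4k
$$
is positive. We call it $\nu$. The first step is to show that the quadratic term $U_2$ of Lemma \ref{lem:local} is unbounded at a polynomial rate. The examples are essentially those of \cite{Wu,CLS,BCZ}.

\begin{lem}\label{lem:second}
Fix $\varepsilon\in(0,1)$. For large $N$, there exist times $t_N\in(0,\varepsilon)$ and Schwartz data $\varphi_N$, bounded in $H^k\times H^s$ and with second component of frequency $\le2N$, such that
$$
\|P_{\le2N}U_2[\varphi_N](t_N)\|_{H^k\times H^s}\gtrsim_\varepsilon N^\nu.
$$
\end{lem}

\begin{proof}
Write $\varphi_N=(u_0,v_0)$ and $U_2=(u_2,v_2)$. With $\xi=\mu_2-\mu_1$ and $\Phi$ as in \eqref{eq:Phi},
$$
|\hat u_2(t,\mu_2)|\sim\Big|\int_0^t\!\!\int e^{it'\Phi}\hat u_0(\mu_1)\hat v_0(\xi)\,d\mu_1dt'\Big|,
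$$
and, when $v_0=0$,
$$
|\hat v_2(t,\xi)|\sim|\xi|\Big|\int_0^t\!\!\int e^{-it'\Phi}\hat u_0(\mu_2)\overline{\hat u_0(\mu_1)}\,d\mu_1dt'\Big|.
$$
Let $\chi\in C_c^\infty(-1,1)$ be even, nonnegative and nonzero. In each case below, the Fourier transforms are nonnegative and $t_N|\Phi|\le1$ in the relevant region, so there is no cancellation. We denote by $c$ a small positive constant.

If $\nu=k-s-3$, take $\hat u_0=\chi$, $\hat v_0=N^{-s}(\chi(\cdot-N)+\chi(\cdot+N))$ and $t_N=cN^{-3}$. Then $|\hat u_2|\gtrsim N^{-s-3}$ on $[N-c,N+c]$.

If $\nu=s-k-2$, take $\hat u_0=\chi+N^{-k}\chi(\cdot-N)$, $v_0=0$ and $t_N=cN^{-3}$. Then $|\hat v_2|\gtrsim N^{-k-2}$ on $[N-c,N+c]$.

If $\nu=s-4k$, let $\mu_\pm=(-N^2\pm N)/2$ and take
$$
\hat u_0(\mu)=N^{1/2-2k}\big(\chi(N(\mu-\mu_+))+\chi(N(\mu-\mu_-))\big),\qquad v_0=0,\qquad t_N=c\varepsilon.
$$
For $|\xi-N|\le N^{-2}$, we have $|\xi^2+\mu_1+\mu_2|\lesssim N^{-1}$, so that $|\Phi|\lesssim1$. Hence $|\hat v_2|\gtrsim_\varepsilon N^{1-4k}$ on an interval of length $N^{-2}$ around $N$.
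\end{proof}

To pass from $U_2$ to the solution itself, we combine analyticity in a weaker space with Markov's inequality. The latter states that $\max_{[-1,1]}|p'|\le n^2\max_{[-1,1]}|p|$ for every real polynomial $p$ of degree at most $n$.

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Assume that $\varepsilon<1$. Set $s_0=\min\{-1/2,-3/4+\nu/8\}$ and $\varphi=N^{-\nu/4}\varphi_N$. Since $s_0\le s+\nu/8$, the data $\varphi$ tend to zero both in $H^k\times H^s$ and in $L^2\times H^{s_0}$ as $N\to\infty$.

By Lemma \ref{lem:second}, there is a real-linear functional $\ell$ of norm at most $1$ on $H^k\times H^s$, factoring through $P_{\le2N}$, such that
$$
\ell(U_2[\varphi](t_N))\gtrsim_\varepsilon N^{\nu/2}.
$$
Its norm on $L^2\times H^{s_0}$ is $O(N^B)$, where $B=k+s+1$. For $\rho\in[-1,1]$, let $h(\rho)$ be the value of $\ell$ at the solution with data $\rho\varphi$, evaluated at time $t_N$. By \eqref{eq:series}, for large $N$,
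$$
h(\rho)=\sum_{j\ge1}h_j\rho^j,\qquad|h_j|\lesssim N^B4^{-j},\qquad h_2\gtrsim_\varepsilon N^{\nu/2}.
$$
Let $p$ be the Taylor polynomial of $h$ of degree $n=\lceil B\log_2N\rceil$. Then $|h-p|\lesssim1$ on $[-1,1]$. Applying Markov's inequality twice,
$$
N^{\nu/2}\lesssim_\varepsilon|p''(0)|\le n^4\max_{[-1,1]}|p|\lesssim(\log N)^4\Big(1+\max_{[-1,1]}|h|\Big).
$$
Thus $\max_{[-1,1]}|h|\to\infty$ as $N\to\infty$. For large $N$ and a suitable $\rho\in[-1,1]$, the data $\rho\varphi$ have norm less than $\varepsilon$, while the corresponding solution has norm greater than $1/\varepsilon$ at time $t_N$.
\end{proof}

\end{document}
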